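# A short proof of the adaptive contraction rate of Gibbs density forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ma proved a contraction theorem for the Gibbs posterior on density forests. They deduced that it attains the minimax rate, up to logarithms, over anisotropic Hölder classes of smoothness at most 2. We give a short, self-contained proof of both results. The only concentration result we import is Bernstein's inequality for a binomial variable. The proof needs neither their complexity condition nor their truncation of the prior, and it also gives the rate of the MAP forest, which they left open.

## 1. Introduction

A Gibbs density forest fits the leaves of each candidate forest on one part of the sample. It then weights the forests by their log-loss on the other part. The main result of Liu and Ma [LM] has two parts: a general contraction theorem (their Theorem 5.1), and its application to anisotropic Hölder densities (their Theorem 5.2 and Corollary 5.3).

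To my knowledge, theirs is the only previous proof. It occupies Appendices B and C of [LM] and draws on Appendices D–G. It first proves posterior contraction for single trees, using bracketing entropy, an iterated Wong–Shen inequality and prior small-ball estimates. It then bounds the empirical risk of a forest from both sides, using a second empirical process inequality. Finally it takes a union bound over all forests.

We replace this by three elementary steps.

1. **Leaves (§3).** The Pólya tree posterior mean differs from the histogram by less than one observation per level. A bound on the counts in boxes therefore controls all forests at once, in sup norm.
2. **Gibbs weights (§4).** Given the first part of the sample, the Gibbs posterior is a fractional posterior. Two expectations and Markov's inequality control its fit and its depth together.
3. **Bias (§5).** The population forest at $x$ equals $\mathbb E f_0(X)$ for a random point $X$ near $x$. Away from the boundary, the coordinates of $X-x$ are independent and almost centred.

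**Credit.** The device in step 2 goes back to Barron and Cover [BC], Walker and Hjort [WH] and Zhang [Z]; see also Bhattacharya, Pati and Yang [BPY]. Conditioning on a training sample is standard in aggregation [RT]. Step 3 is the classical bias cancellation of averaged shifted histograms [S, AG], applied to the shifts used in [LM]. Sup-norm analyses of single Pólya trees through cell counts appear in [C, CR]. We use no theorem from these papers.

**What is new.** The contribution is the proof, and in particular the uniform bound of Lemma 3, which lets the fractional-likelihood device do the rest. We also obtain four improvements over [LM].

- Their condition (COMP), which limits the number of forests and of trees, is dropped.
- The leaf prior may be truncated, as in [LM], or not.
- The inverse temperature may be constant. The extra logarithmic factor in their general theorem then disappears.
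- The MAP forest attains the same rate as the predictive forest.

We do not treat the non-adaptive estimator of [LM, §4].

## 2. Setting and results

Let $Y_1,\dots,Y_n$ be i.i.d. with density $f_0$ on $\Omega=[0,1]^d$, where $d$ is fixed and $0<\kappa_L\le f_0\le\kappa_U$. Write $\rho^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and write $|A|$ for the volume of $A$. Split $n=n_0+n_1$ with $n_0\asymp n_1$, and call $Y_1,\dots,Y_{n_0}$ the *first sample*.

Throughout, $n$ is large. Positive constants $c,C$ may change from line to line, but do not depend on $n$, on the depth or on the forest.

**Forests.** A forest $F=(T_1,\dots,T_B)$ comes with a depth
$$D=D(F)\le D_{\max}=\lfloor\log_2(n/\log n)\rfloor .$$
Each $T_b$ is a binary recursive partition of $\Omega$ into half-open axis-parallel boxes. It has at most $D$ levels of splits, and its leaves have volume at least $2^{-D-1}$. This covers the dyadic trees of [LM] and their pruned shifted trees [LM, §§E.1, E.4].

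**Fitted trees.** Let $f_T$ be the density obtained by averaging $f_0$ over each leaf of $T$. The Pólya prior on $T$ divides the mass of each node between its children by an independent $\mathrm{Beta}(a,a)$ fraction, with $0<a<1$. It spreads mass uniformly within each leaf.

In [LM] this prior is truncated, that is, conditioned on $\|f\|_\infty\le K$ for a cap $K\asymp\log n$. We allow any caps $K\in[K_n,\infty]$, where $K_n\to\infty$. Let $\tilde f_T$ be the posterior mean given the first sample, and put
$$f_F=\frac1B\sum_b f_{T_b},\qquad \tilde f_F=\frac1B\sum_b\tilde f_{T_b}.$$
Note that $\kappa_L\le f_F\le\kappa_U$.

**The Gibbs posterior.** Given a prior $q$ on a countable set of forests and an inverse temperature $\psi$, define
$$\lambda(F)\propto q(F)\prod_{i>n_0}\tilde f_F(Y_i)^{\beta},\qquad m=n\psi,\quad \beta=m/n_1 .$$
The *predictive forest* is $\sum_F\lambda(F)\tilde f_F$. The *MAP forest* is $\tilde f_{\hat F}$, where $\hat F$ maximizes $\lambda$. We assume
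$$(\log n)^{-C}\le\psi\le n_1/(2n),$$
so that $\beta\le1/2$. This includes the choice $\psi=O(1/\log n)$ of [LM]. A lower bound on $\psi$ is implicit there too, since $\psi=0$ returns the prior.

**Theorem 1.** *Let $r>0$ and $s\ge1$. Assume:*

**(Q)** $\sum_F q(F)\exp\big(D(F)2^{D(F)}\big)\le C$.

**(A)** *For every sufficiently large $D\le D_{\max}$, some forest $F_D$ of depth $D$ satisfies*
$$\rho(f_0,f_{F_D})\le C2^{-rD},\qquad q(F_D)\ge\exp(-CD^s2^D).$$

*Put $\varepsilon_n=\big((\log n)^s/m\big)^{r/(2r+1)}$. Then, with probability tending to one:*

*(i) $\lambda\{F:\rho(f_0,f_F)\ge\varepsilon\}\le e^{-cm\varepsilon^2}$ for all $\varepsilon\ge C\varepsilon_n$;*

*(ii) the predictive forest and the MAP forest are within Hellinger distance $C\varepsilon_n$ of $f_0$.*

**This contains Theorem 5.1 of [LM].** Their condition (APPR) is the first inequality in (A), with a constant $c_{\rm approx}$. Their condition (PRIOR) says that each depth-$D$ forest has mass $\gtrsim e^{-\bar\gamma D2^D}$, and that depth $D$ has total mass $\lesssim e^{-\underline\gamma D2^D}$ with $\underline\gamma>1$. These give (A) with $s=1$, and (Q).

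To obtain their form of the conclusion, fix any $c_0,c_1>0$ and put
$$M_n=\big((\log n)^s/\psi\big)^{1/2},\qquad \varepsilon=c_0M_n(n/\log n)^{-r/(2r+1)} .$$
Then $M_n$ is at most a power of $\log n$, and
$$m\varepsilon^2=c_0^2(\log n)^{s+1}(n/\log n)^{1/(2r+1)}\ge c_0^2(\log n)\,m\varepsilon_n^2 .$$
So $\varepsilon_n=o(\varepsilon)$, and (i) gives
$$\lambda\Big\{\rho(f_0,f_F)\ge c_0M_n(n/\log n)^{-\frac r{2r+1}}\Big\}\le\exp\Big(-c_1(n/\log n)^{\frac1{2r+1}}\Big).\tag{1}$$
Their statement is the case $c_0=c_{\rm approx}^{1/(2r+1)}$ and $c_1=(\underline\gamma-1)/2$.

**The shifted-tree prior** of [LM, §5.4] is generated as follows. All its hyperparameters are fixed.

1. Draw $D\le D_{\max}$ with probability proportional to $e^{-\gamma D2^D}$, where $\gamma>1$.
2. Draw $B\le c_B2^D$ with probability proportional to $e^{-\gamma_BDB}$, where $c_B,\gamma_B>1$. Alternatively, prescribe $B\asymp2^D$.
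3. Draw nonnegative integers $k_1,\dots,k_d$ with sum $D$, uniformly. Put $w_l=2^{-k_l}$ and
$$H=\prod_{l=1}^d\{0,\,w_l^2,\,2w_l^2,\dots,\,w_l-w_l^2\}.$$
This set has $2^D$ elements.
4. Independently for each tree, draw $h\in H$ uniformly and grow the tree on $\Omega+h$. A node of level $j<D$ is split with probability $c_\tau2^{-\nu j}$, in a uniformly chosen direction. From a fixed level $D_0$ on, nodes of the same level with the same level-$D_0$ ancestor share these decisions (the *weak shape constraint*). A side is cut at the coarsest dyadic point of $(0,1)$ in its interior, as in [LM, Figure 2].
5. Prune: as long as some leaf has volume below $2^{-D-1}$, make its parent a leaf. Then translate the tree back to $\Omega$.

**Smoothness.** Let $f_0$ lie in the anisotropic Hölder ball $\mathcal C^{\boldsymbol\alpha}(\Omega,L)$, with $0<\alpha_l\le2$. Put $g_l=\partial_lf_0$ if $\alpha_l>1$, and $g_l=0$ otherwise. We use only the following immediate consequences of the definition: $f_0\le L$, $|g_l|\le L$, and
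$$|f_0(y+te_l)-f_0(y)-t\,g_l(y)|\le L|t|^{\alpha_l}\qquad(y,\ y+te_l\in\Omega).\tag{2}$$
The boundary condition of [LM], which we impose only in the directions with $\alpha_l>1$, is

**(BOUND)** $|g_l(y)|\le L\operatorname{dist}(y,\partial\Omega)$ for all $l$ and all $y$ in a fixed neighbourhood of $\partial\Omega$.

**Theorem 2.** *Let $f_0\in\mathcal C^{\boldsymbol\alpha}(\Omega,L)$, with $0<\alpha_l\le2$, be bounded away from zero and satisfy* (BOUND). *Put $\bar\alpha=d/\sum_l\alpha_l^{-1}$. Then the shifted-tree prior satisfies* (Q) *and* (A) *with $r=\bar\alpha/d$ and $s=2$. Hence (i), (ii) and (1) hold, with*
$$\varepsilon_n=\Big(\frac{(\log n)^2}{n\psi}\Big)^{\bar\alpha/(2\bar\alpha+d)} .$$
*Without* (BOUND), *the same holds with each $\alpha_l$ replaced by $\min(\alpha_l,3/2)$.*

Taking $c_0=(dL)^{1/(2r+1)}$ gives Theorem 5.2 of [LM]. Taking $c_0=(d^2L)^{1/(2r+1)}$ in the last assertion gives their Corollary 5.3.

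## 3. All fitted forests are close to their targets

**Lemma 3.** *With probability at least $1-2/n$ over the first sample, every forest $F$ satisfies*
$$\|\tilde f_F-f_F\|_\infty^2\le C\,2^{D(F)}\,\frac{\log n}{n}.$$

*Proof.* Let $N(A)$ be the number of points of the first sample in $A$, and let $P(A)=\int_Af_0$.

*Counts.* Bernstein's inequality states that a binomial variable $N$ with mean $\mu$ satisfies
$$\mathbb P\big(|N-\mu|>\sqrt{2\mu u}+u\big)\le2e^{-u}\qquad(u>0).$$
Apply it with $u=(2d+1)\log n$ to the boxes with corners in $n^{-1}\mathbb Z^d\cap\Omega$. There are at most $n^{2d}$ of them, so the total failure probability is at most $2/n$.

Any box lies between two such grid boxes, the inner one possibly empty, whose volumes differ by at most $2d/n$. Both $N$ and $P$ are monotone, and $f_0\le\kappa_U$. So, outside the failure event,
$$|N(A)-n_0P(A)|\le C\sqrt{n|A|\log n}\quad\text{for every box with } n|A|\ge\tfrac12\log n.\tag{3}$$
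Every leaf of every forest is such a box. The rest of the proof is deterministic. By averaging, it suffices to treat one tree $T$ in a forest of depth $D$.

*The untruncated prior.* Let $\Omega=A_0\supset\dots\supset A_k=A$ be the path to a leaf, with $k\le D$, and put $N_j=N(A_j)$. By conjugacy, the posterior mass of $A$ is a product $\theta_1\cdots\theta_k$ of independent variables
$$\theta_j\sim\mathrm{Beta}(N_j+a,\ N_{j-1}-N_j+a).$$
Their means $\bar\theta_j=(N_j+a)/(N_{j-1}+2a)$ lie in $[0,1]$ and satisfy
$$|\bar\theta_jN_{j-1}-N_j|=a|1-2\bar\theta_j|\le1 .$$
By induction on $j$, we get $|n_0\bar\theta_1\cdots\bar\theta_j-N_j|\le j$. Now use (3), together with $D\le\log_2n$ and $|A|\ge2^{-D-1}$. On $A$,
$$|\tilde f_T-f_T|\le\frac{D+C\sqrt{n|A|\log n}}{n_0|A|}\le C\sqrt{\frac{2^D\log n}{n}} .$$

*The effect of a cap.* Let $p=\lceil\log n\rceil$. In the formula for beta moments, lower $2a$ to $a$ in the denominators. The product then telescopes in $j$:
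$$\mathbb E(\theta_1\cdots\theta_k)^p=\prod_{i=0}^{p-1}\prod_{j=1}^k\frac{N_j+a+i}{N_{j-1}+2a+i}\le\Big(\frac{N(A)+p}{n_0}\Big)^p\le(C|A|)^p .$$
The last step uses (3). By Markov's inequality, the untruncated posterior probability that the density exceeds $K_n$ on some leaf is at most $2^D(C/K_n)^p\le n^{-2}$.

All densities supported by $T$ take values in $[0,2^{D+1}]\subset[0,2n]$. Conditioning on $\|f\|_\infty\le K$ therefore changes the posterior mean by at most $2/n$ in sup norm, which is within the stated bound. ∎

## 4. Proof of Theorem 1

Fix a first sample for which the bound of Lemma 3 holds. The densities $\tilde f_F$ are then fixed, and $\mathbb E$ refers to the remaining $n_1$ observations.

**One good forest.** Choose $D_*$ with $2^{D_*}\asymp(m/(\log n)^s)^{1/(2r+1)}$. Then $D_*\le D_{\max}$, and
$$D_*\asymp\log n,\qquad 2^{-rD_*}\asymp\varepsilon_n\to0,\qquad D_*^s2^{D_*}\asymp m\varepsilon_n^2\to\infty .$$
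Put $F_*=F_{D_*}$ and $f_*=\tilde f_{F_*}$. By (A),
$$q(F_*)\ge e^{-Cm\varepsilon_n^2},\qquad \|f_0-f_{F_*}\|_2\le2\sqrt{\kappa_U}\,\rho(f_0,f_{F_*})\le C\varepsilon_n .$$
Since $m\le n$, Lemma 3 gives $\|f_*-f_{F_*}\|_\infty\le C\varepsilon_n$. Hence $f_*\ge\kappa_L/2$, and
$$\int\frac{f_0^2}{f_*}=1+\int\frac{(f_0-f_*)^2}{f_*}\le1+C\varepsilon_n^2 .$$

**Two expectations.** Let $W_F=\prod_{i>n_0}\big(\tilde f_F(Y_i)/f_0(Y_i)\big)^\beta$, so that $\lambda(F)\propto q(F)W_F$. Since $2\beta\le1$, concavity gives $x^{2\beta}\le1+2\beta(x-1)$ for $x\ge0$. Take $x=(\tilde f_F/f_0)^{1/2}$ and integrate against $f_0$. This gives
$$\mathbb EW_F\le\big(1-\beta\rho^2(f_0,\tilde f_F)\big)^{n_1}\le e^{-m\rho^2(f_0,\tilde f_F)}.\tag{4}$$
By Jensen's inequality,
$$\mathbb EW_{F_*}^{-1}=\Big(\int f_0\,(f_0/f_*)^\beta\Big)^{n_1}\le\Big(\int f_0^2/f_*\Big)^{m}\le e^{Cm\varepsilon_n^2}.\tag{5}$$

**Markov's inequality.** Define
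$$V(F)=m\rho^2(f_0,\tilde f_F)+D(F)2^{D(F)},\qquad S=\sum_Fq(F)W_Fe^{V(F)} .$$
By (4) and (Q), $\mathbb ES\le C$. Apply Markov's inequality to $S$ and, using (5), to $W_{F_*}^{-1}$. With probability at least $1-Ce^{-m\varepsilon_n^2}$,
$$S\le e^{m\varepsilon_n^2}\qquad\text{and}\qquad q(F_*)W_{F_*}\ge e^{-Cm\varepsilon_n^2}.$$
The normalizing sum $\sum_Fq(F)W_F$ and its largest term $q(\hat F)W_{\hat F}$ are both at least $q(F_*)W_{F_*}$. Dividing $S$ by each of them gives
$$\sum_F\lambda(F)e^{V(F)}\le e^{Cm\varepsilon_n^2},\qquad e^{V(\hat F)}\le e^{Cm\varepsilon_n^2}.\tag{6}$$

**Proof of (ii).** The second bound in (6) gives $\rho(f_0,\tilde f_{\hat F})\le C\varepsilon_n$. Convexity of $\rho^2(f_0,\cdot)$, Jensen's inequality and the first bound give
$$m\,\rho^2\Big(f_0,\sum_F\lambda(F)\tilde f_F\Big)\le\sum_F\lambda(F)V(F)\le Cm\varepsilon_n^2 .$$

**Proof of (i).** Let $F$ have depth $D$. We have $\rho^2(\tilde f_F,f_F)\le\|\tilde f_F-f_F\|_\infty^2/\kappa_L$. By the triangle inequality, Lemma 3, $m\le n$ and $\log n\le CD_*$,
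$$m\rho^2(f_0,f_F)\le2m\rho^2(f_0,\tilde f_F)+CD_*2^D\le C\big(V(F)+m\varepsilon_n^2\big).$$
The last step uses $D_*2^D\le\max(D2^D,\,D_*2^{D_*})$.

Thus $\rho(f_0,f_F)\ge\varepsilon$ forces $V(F)\ge cm\varepsilon^2-m\varepsilon_n^2$. By (6),
$$\lambda\{\rho(f_0,f_F)\ge\varepsilon\}\le\exp\big(Cm\varepsilon_n^2-cm\varepsilon^2\big).$$
This is at most $e^{-cm\varepsilon^2/2}$ once $\varepsilon/\varepsilon_n$ exceeds a constant. ∎

## 5. Proof of Theorem 2

Condition (Q) holds because $\sum_De^{-(\gamma-1)D2^D}<\infty$. We verify (A), first for random $B$. If (BOUND) is not assumed, begin by replacing each $\alpha_l$ with $\min(\alpha_l,3/2)$. This preserves (2), because $|t|\le1$.

**The forest.** Let $D$ be large and put $\delta=2^{-rD}$. Since $\sum_lr/\alpha_l=1$, we can choose integers $k_l\ge\lfloor rD/\alpha_l\rfloor\ge1$ with sum $D$. With $w_l=2^{-k_l}$ and $w=\max_lw_l$,
$$w_l^{\alpha_l}\le4\delta,\qquad w^2\le4\delta .$$
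Fix a sequence of $D$ directions in which $l$ occurs $k_l$ times and whose last $d$ entries are $1,\dots,d$. For $h\in H$, let $T^h$ be the tree with shift $h$ that splits all its nodes level by level in these directions and is then pruned. Put $F_D=(T^h)_{h\in H}$.

**Its prior mass.** The choices of $D$, of $B=2^D$ and of $(k_l)$ have joint probability at least $e^{-CD2^D}$. Each tree requires one shift, of probability $2^{-D}$. It also requires at most $2^{D_0}D$ splitting decisions, each of probability at least $c_\tau2^{-\nu D}/d$. So each tree has probability at least $e^{-CD^2}$, and
$$q(F_D)\ge\exp(-CD^22^D).$$
(The exponent stated in [LM] is of order $D2^D$. However, the splitting probabilities along one branch already multiply to $e^{-\Theta(D^2)}$. This is why we allow $s=2$; it affects only the logarithmic factor.)

**Its leaves.** We have $0\le h_l<w_l$. So after $j\le k_l$ splits in direction $l$, the cuts in that direction, translated back to $\Omega$, are the points $i2^{-j}-h_l$ with $0<i<2^j$.

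Call the nodes of level $D-d$ *blocks*. The $l$th side of a block has length between $w_l$ and $3w_l$. Each block thus has volume at least $2^{-D}$, so pruning acts only inside blocks, and every leaf lies in a block. A block that does not touch $\partial\Omega$ has sides exactly $2w_l$. It is cut into $2^d$ cells of volume $2^{-D}$, none of which is pruned.

**Its bias.** Fix $x\in\Omega$. Draw $h$ uniformly from $H$, and then draw $X$ uniformly from the leaf of $T^h$ containing $x$. Then $f_{F_D}(x)=\mathbb Ef_0(X)$ and $|X_l-x_l|\le3w_l$.

Move from $x$ to $X$ one coordinate at a time, through the points $Z_l=(X_1,\dots,X_l,x_{l+1},\dots,x_d)$. By (2),
$$f_{F_D}(x)-f_0(x)=\sum_{l=1}^d\mathbb E\big[g_l(Z_{l-1})(X_l-x_l)\big]+O(\delta).\tag{7}$$

*Interior points.* Suppose $\operatorname{dist}(x,\partial\Omega)>3w$. Then the block containing $x$ never touches $\partial\Omega$. The leaf containing $x$ is therefore
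$$\prod_l\big[x_l-w_lU_l,\ x_l+w_l(1-U_l)\big),$$
where $U_l$ is the fractional part of $(x_l+h_l)/w_l$. The $h_l$ are independent, so the $X_l$ are independent too.

The variable $U_l$ is uniform on $\{u+iw_l:0\le i<1/w_l\}$ for some $u\in[0,w_l)$. Hence
$$|\mathbb E(X_l-x_l)|=w_l\,\big|\tfrac12-\mathbb EU_l\big|\le w_l^2/2.\tag{8}$$
Since $X_l$ is independent of $Z_{l-1}$, each term of the sum in (7) has absolute value at most $Lw^2/2=O(\delta)$.

*Points near the boundary.* Suppose $\operatorname{dist}(x,\partial\Omega)\le3w$. Then every $Z_{l-1}$ is within $6w$ of $\partial\Omega$. Under (BOUND), each term of the sum in (7) has absolute value at most $6Lw\cdot3w=O(\delta)$.

Without (BOUND), each term is $O(w)$, and these points form a set of volume $O(w)$. They contribute $O(w^{3/2})$ to the $L^2$ error. This is $O(\delta)$, because in this case every $\alpha_l\le3/2$.

In both cases,
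$$\rho(f_0,f_{F_D})\le\kappa_L^{-1/2}\|f_0-f_{F_D}\|_2\le C\delta .$$
This proves (A) for random $B$.

**A prescribed number of trees.** Suppose instead that $B\asymp2^D$ is given. The prior mass bound holds for any $B$ trees of the form $T^h$, so we need only choose the shifts.

If $d\ge2$, draw $h^{(1)},\dots,h^{(B)}$ independently and uniformly from $H$. By (2), $\|f_{T^h}-f_0\|_\infty\le C(w+\delta)\le C\sqrt\delta$ for every $h$. Also $r\le2/d\le1$, so $1/B\le C\delta$. Therefore
$$\mathbb E\Big\|\frac1B\sum_bf_{T^{h^{(b)}}}-f_{F_D}\Big\|_2^2\le\frac{C\delta}{B}\le C\delta^2,$$
and some choice of shifts has bias $O(\delta)$.

If $d=1$, take $h^{(b)}=w^2\lfloor b/(Bw)\rfloor$ for $0\le b<B$. Any interval $J\subset[0,1)$ contains a proportion $|J|+O(w+1/B)=|J|+O(w)$ of the numbers $h^{(b)}/w$. The same holds after a rotation modulo 1. With $h$ drawn uniformly from this list, we thus have $\mathbb EU_1=\frac12+O(w)$. So (8) holds up to a constant, and the bias argument is unchanged. ∎
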